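\documentclass{amsart}

\usepackage[a4paper,hmargin=3.45cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\Om}{\Omega}
\newcommand{\ptl}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetry for perturbed Gaussian measures]{A short proof of the
isoperimetric theorem for log-concave perturbations of Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
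Consider a half-space or slab $\Om=\rr^n\times(a,b)$ with the density
$\exp(\omega(t)-c|p|^2)$, where $p=(z,t)$, $c>0$ and $\omega$ is smooth and
concave. Rosales showed that the sets of least weighted perimeter for their
weighted volume are exactly the half-spaces perpendicular to $\ptl\Om$. We give
a short and self-contained proof, consisting of one differentiation along the
heat flow and a comparison of two densities on the line. It uses no geometric
measure theory or contraction theorem, and it does not assume the Gaussian
isoperimetric inequality or its equality cases. The smoothness of $\omega$ is
not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Half-spaces have the least Gaussian perimeter among sets of their Gaussian
volume. This theorem is due to Sudakov and Tsirel'son \cite{st} and to Borell
\cite{borell}. That there are no other minimizers was shown much later by Carlen
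and Kerce \cite{ck}, who analyzed the remainder term in the semigroup proof of
Bobkov's inequality \cite{bobkov97} given by Bakry and Ledoux \cite{bl}.
Uniqueness has since been obtained by variational methods \cite{morgan,bbj}, by
symmetrization \cite{cfmp}, and by stochastic calculus \cite{eldan}. See also
Barthe and Ivanisvili \cite{bi}, who treat Bobkov's inequality and its
optimizers by dynamic programming.

\subsection{The partitioning problem in half-spaces and slabs}

Let $n\geq 1$ and $-\infty\leq a<b\leq+\infty$. On $\Om:=\rr^n\times(a,b)$ we
consider the density
\begin{equation}
\label{eq:density}
f(p):=\exp\big(\omega(t)-c|p|^2\big),\qquad p=(z,t),
\end{equation}
where $c>0$ and $\omega:(a,b)\to\rr$ is concave. The problem is to find the
sets of least weighted perimeter in $\Om$ among those of a prescribed weighted
volume. Boundary lying on $\ptl\Om$ is not counted.

Rosales \cite[Thm.~5.3]{rosales} solved this problem in half-spaces and slabs
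when $\omega$ is smooth on the closure of $(a,b)$. His proof starts from the
existence and partial regularity of minimizers. It then shows that the regular
part of the boundary has null capacity, classifies the stable sets with this
property, and discards the half-spaces parallel to $\ptl\Om$ by integrating a
differential inequality.

A second route is shorter, provided that the Gaussian theorem and its equality
cases are taken for granted. It transports $f$ to the Gaussian density by a
monotone change of the variable $t$. Brock, Chiacchio and Mercaldo \cite{bcm08}
used it for $\omega(t)=m\log t$. In \cite[Thm.~5.12]{rosales}, following a
suggestion of E.~Milman, it is carried out for general $\omega$ with the help of
Caffarelli's contraction theorem \cite{caffarelli}. There the parallel
half-spaces are again excluded by the differential inequality, and only for
smooth $\omega$. Later, Brock, Chiacchio and Mercaldo \cite{bcm15} allowed $C^2$
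perturbations in several coordinates, and replaced Caffarelli's theorem by a
maximum principle and an analysis at the endpoints.

\subsection{The result and its proof}

We prove the following statement (Theorem~\ref{th:main}):
\begin{quotation}
\emph{Let $\Om$ be an open half-space or slab with a density as in
\eqref{eq:density}, where $\omega$ is any concave function. Then weighted
minimizers exist for every volume, and they are exactly the intersections with
$\Om$ of half-spaces perpendicular to $\ptl\Om$.}
\end{quotation}
This contains \cite[Thm.~5.3]{rosales}, and it settles the uniqueness left
undecided in \cite[Thm.~5.12]{rosales} for non-smooth $\omega$. The case
$\Om=\rrn$ is covered by the same proof. The classification of stable sets,
which is a tool in \cite{rosales}, is neither used nor reproved here.

We keep the change of variable of the second route, but we replace each result
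on which that route depends by a direct argument.

For the Gaussian theorem, let $u_s$ be the heat evolution of the indicator
function of a set $F$, let $k_s$ be the heat kernel, and let $I$ be the Gaussian
isoperimetric function. As $s$ runs from $0$ to $1$, the quantity
$\int I(u_s)\,k_{1-s}$ grows from $0$ to $I(V_\ga(F))$. Its derivative is at
most $P_\ga(F)/(2\sqrt{s})$, because half-spaces maximize the norm of the
Gaussian barycenter. If $F$ is not a half-space, then the barycenter bound is
strict at every point. Hence one integration gives both the inequality and its
equality cases. Unlike in \cite{ck}, there is no evolution equation for
$|\nabla u_s|$ and no Hessian remainder to analyze.

For the change of variable, we compare the vertical factor of $f$ with one
translate of the Gaussian density. This shows in a few lines that the monotone
map is \emph{strictly} expanding. The comparison replaces both Caffarelli's
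theorem and the differential inequality, and it excludes parallel and oblique
half-spaces at the same time.

\subsection{Sources of the ideas}

Most of the individual ingredients are known. The gradient bound
\eqref{eq:pointwise}, in non-strict form, is a case of the reverse isoperimetric
inequality of Bakry and Ledoux \cite{bl}, and \eqref{eq:integral} is the usual
commutation of the gradient with the heat flow. The integral of $I(u)$ appears
in an inequality of Bobkov \cite{bobkov96}. As far as we recall, the last
section of \cite{bl} already combines such estimates to recover the non-strict
isoperimetric inequality, and we claim no novelty for that step. The idea of
reading $\nabla u_s$ as a barycenter, and of deriving rigidity from
Lemma~\ref{lem:bary}, is Eldan's \cite{eldan}. He applies it to noise stability
through a time change and a coupling of two martingales, and reaches
isoperimetry as a limit case. The non-strict form of Lemma~\ref{lem:line} is the
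one-dimensional case of \cite{caffarelli}; see also \cite{bcm15,bobkov17}. For
smooth $\omega$ on a proper interval, the strict form is equivalent to
\cite[Prop.~5.1]{rosales}. Our contribution is to obtain the equality cases
inside the first-order computation and to give a direct proof of the strict
one-dimensional bound, so that the whole theorem becomes elementary. None of the
results just cited is used in the proofs.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and proves the barycenter bound.
Section~\ref{sec:gauss} treats the Gauss space, and Section~\ref{sec:main}
proves the main theorem.

\section{Preliminaries}
\label{sec:prelim}

All sets are Borel, and we identify two sets that differ by a Lebesgue null set.
A half-space of $\rrn=\rr^n\times\rr$ is \emph{vertical} if it has the form
$\{(z,t)\,;\,\escpr{z,e}<r\}$, with $e\in\rr^n$ a unit vector and $r\in\rr$.
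When $\Om$ is a half-space or slab, these are the half-spaces perpendicular to
$\ptl\Om$.

\subsection{Weighted volume and perimeter}

Let $f$ be continuous and positive on an open set $\Om\subseteq\rrn$. For
$E\subseteq\Om$ we put
\begin{equation}
\label{eq:per}
V_f(E):=\int_E f,\qquad
P_f(E,\Om):=\sup\left\{\int_E\divv X\,;\,|X|\leq f\right\},
\end{equation}
where $X$ ranges over Lipschitz vector fields with compact support in $\Om$. By
mollification, smooth fields give the same supremum. For smooth $f$, writing
$X=fY$ shows that this is the perimeter of \cite[Sect.~2.5]{rosales}; for
non-smooth $f$ see Remark~\ref{re:relaxed}. If $E$ is one side of a $C^1$
hypersurface $\Sigma=\ptl E\cap\Om$, then the divergence theorem gives the
usual formula
\begin{equation}
\label{eq:area}
P_f(E,\Om)=\int_\Sigma f\,da.
\end{equation}
A \emph{weighted minimizer} is a set $E$ with $0<V_f(E)<V_f(\Om)$ that has the
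least perimeter among the subsets of $\Om$ of volume $V_f(E)$.

\subsection{The Gaussian density}

Let $\varphi(t):=(2\pi)^{-1/2}e^{-t^2/2}$ and
$\Phi(t):=\int_{-\infty}^t\varphi$. The function $I:=\varphi\circ\Phi^{-1}$
extends continuously to $[0,1]$ with $I(0)=I(1)=0$. On $(0,1)$ it is positive
and satisfies
\begin{equation}
\label{eq:I}
I'=-\Phi^{-1},\qquad I''=-1/I.
\end{equation}
The heat kernel $k_s(x):=(2\pi s)^{-(n+1)/2}e^{-|x|^2/(2s)}$ on $\rrn$ satisfies
$\ptl_sk_s=\frac12\Delta k_s$ and $k_s*k_{s'}=k_{s+s'}$. We write $\ga:=k_1$ for
the standard Gaussian density, and $P_\ga(F):=P_\ga(F,\rrn)$. For a unit vector
$e\in\rrn$, the half-space $H=\{y\,;\,\escpr{y,e}<r\}$ satisfies
\begin{equation}
\label{eq:half}
V_\ga(H)=\Phi(r),\qquad
P_\ga(H)=-\int_H\escpr{y,e}\,\ga(y)\,dy=\varphi(r)=I(V_\ga(H)).
\end{equation}

\begin{lemma}[Barycenter bound]
\label{lem:bary}
If $A\subset\rrn$ is not a half-space and $0<V_\ga(A)<1$, then
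\[
\left|\int_Ay\,\ga(y)\,dy\right|<I(V_\ga(A)).
\]
\end{lemma}

\begin{proof}
Write $\int_Ay\,\ga(y)\,dy=-\beta e$ with $\beta\geq0$ and $|e|=1$. Choose $r$
so that $H:=\{y\,;\,\escpr{y,e}<r\}$ has the same Gaussian volume as $A$. By
\eqref{eq:half},
\[
I(V_\ga(A))-\beta=\int(\one_H-\one_A)\,\big(r-\escpr{y,e}\big)\,\ga(y)\,dy
=\int_{A\triangle H}\big|r-\escpr{y,e}\big|\,\ga(y)\,dy>0.\qedhere
\]
\end{proof}

\section{Isoperimetric sets in the Gauss space}
\label{sec:gauss}

\begin{theorem}[The Gaussian case]
\label{th:gauss}
If $F\subset\rrn$ and $0<V_\ga(F)<1$, then $P_\ga(F)\geq I(V_\ga(F))$. Equality
holds if and only if $F$ is a half-space.
\end{theorem}

\begin{proof}
Half-spaces give equality by \eqref{eq:half}. Suppose that $F$ is not a
half-space and that $P_\ga(F)<+\infty$. We must prove the strict inequality. For
$s>0$ let $u_s:=\one_F*k_s$. This function is smooth in $(s,x)$, takes values in
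$(0,1)$, and solves $\ptl_su_s=\frac12\Delta u_s$.

\emph{Step 1: a pointwise bound.} Fix $s$ and $x$, and let $A:=(F-x)/\sqrt{s}$,
which is not a half-space. From $u_s(x)=\int_Fk_s(p-x)\,dp$ and the substitution
$p=x+\sqrt{s}\,y$ we get
\[
u_s(x)=V_\ga(A),\qquad\nabla u_s(x)=\frac{1}{\sqrt{s}}\int_Ay\,\ga(y)\,dy.
\]
So Lemma~\ref{lem:bary} gives
\begin{equation}
\label{eq:pointwise}
|\nabla u_s|<\frac{I(u_s)}{\sqrt{s}}\quad\text{at every point of }\rrn.
\end{equation}

\emph{Step 2: an integral bound.} Let $0<s<1$, and let $Y$ be a smooth compactly
supported vector field with $|Y|\leq k_{1-s}$. The field $X:=Y*k_s$ satisfies
$|X|\leq k_{1-s}*k_s=\ga$. Therefore
\[
-\int\escpr{\nabla u_s,Y}=\int u_s\divv Y=\int_F\divv X\leq P_\ga(F).
\]
For the last inequality, apply \eqref{eq:per} to $\chi_RX$, where
$0\leq\chi_R\leq1$ is a cutoff equal to $1$ on the ball $B(0,R)$ with
$|\nabla\chi_R|\leq1/R$. Then let $R\to\infty$, using that $X$ and $\divv X$ are
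integrable. Taking the supremum over $Y$, we obtain
\begin{equation}
\label{eq:integral}
\int|\nabla u_s|\,k_{1-s}\leq P_\ga(F).
\end{equation}

\emph{Step 3: interpolation.} For $0<s<1$ define
\[
m(s):=\int I(u_s)\,k_{1-s}=\int I\big(u_s(\sqrt{1-s}\,y)\big)\,\ga(y)\,dy.
\]
As $s\to0$ we have $u_s\to\one_F$ almost everywhere, and
$k_{1-s}\leq2^{(n+1)/2}\ga$ for $s\leq1/2$. Dominated convergence, applied to
the first integral at $s=0$ and to the second at $s=1$, gives
\begin{equation}
\label{eq:ends}
m(0^+)=0,\qquad m(1^-)=I(u_1(0))=I(V_\ga(F)).
\end{equation}
We differentiate $m$, move the Laplacian from $k_{1-s}$ to $I(u_s)$, and use
$I''=-1/I$:
\begin{equation}
\label{eq:derivative}
m'(s)=\frac12\int\Big(I'(u_s)\,\Delta u_s-\Delta\big(I(u_s)\big)\Big)\,k_{1-s}
=\frac12\int\frac{|\nabla u_s|^2}{I(u_s)}\,k_{1-s}.
\end{equation}
To justify this, let $s$ range over a compact subinterval of $(0,1)$. Then
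$\nabla u_s$, $\Delta u_s$ and $I'(u_s(0))$ are bounded. By \eqref{eq:I} and
\eqref{eq:pointwise}, so is $\nabla(I'(u_s))=-\nabla u_s/I(u_s)$. Hence
$I(u_s)$, its $s$-derivative, its gradient and its Laplacian are all
$O(1+|x|)$, while $k_{1-s}$ and its derivatives have Gaussian decay. Thus $m$ is
$C^1$ and both operations are legitimate.

Now \eqref{eq:derivative}, \eqref{eq:pointwise} and \eqref{eq:integral} give
\[
m'(s)\leq\frac{1}{2\sqrt{s}}\int|\nabla u_s|\,k_{1-s}
\leq\frac{P_\ga(F)}{2\sqrt{s}}.
\]
The first inequality is strict whenever $\nabla u_s\not\equiv0$, that is,
whenever $m'(s)>0$. By \eqref{eq:ends} this happens on some interval.
Integrating over $(0,1)$, we conclude that $I(V_\ga(F))<P_\ga(F)$.
\end{proof}

\section{Characterization of weighted minimizers}
\label{sec:main}

\subsection{The vertical factor}

Let $\omega:(a,b)\to\rr$ be concave, and suppose that $g:=e^\omega\varphi$ is a
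probability density on $(a,b)$. The equation $\Phi(\tau(t))=\int_a^tg$ defines
an increasing $C^1$ diffeomorphism $\tau:(a,b)\to\rr$, and
\begin{equation}
\label{eq:tau}
g=(\varphi\circ\tau)\,\tau'.
\end{equation}
Concave functions are locally Lipschitz, so $\tau'$ is locally Lipschitz as
well.

\begin{lemma}[Strict expansion]
\label{lem:line}
We have $\tau'>1$ on $(a,b)$, unless $(a,b)=\rr$ and $\omega$ is affine.
\end{lemma}

\begin{proof}
Suppose that $\tau'(t_0)\leq1$. Extend $g$ by zero to $\rr$, and let
$h(t):=\varphi(t-t_0+\tau(t_0))$. By the definition of $\tau$, the probability
densities $g$ and $h$ have equal integrals over $(-\infty,t_0]$, and hence also
over $[t_0,+\infty)$. The function $q:=\log(g/h):\rr\to[-\infty,+\infty)$ is
concave, since on $(a,b)$ it differs from $\omega$ by an affine function. By
\eqref{eq:tau}, $q(t_0)=\log\tau'(t_0)\leq0$.

By concavity, $q$ cannot take positive values on both sides of $t_0$. So
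$g\leq h$ on one of the two half-lines. As the integrals agree, this half-line
lies in $(a,b)$ and $q$ vanishes on it. A concave function that vanishes on a
half-line is nowhere positive. Thus $g\leq h$ on $\rr$, and equality of the
total integrals forces $g=h$. This means that $(a,b)=\rr$ and $\omega$ is
affine.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Weighted minimizers]
\label{th:main}
Let $\Om=\rr^n\times(a,b)$, with $n\geq1$ and $-\infty\leq a<b\leq+\infty$. Let
$f$ be as in \eqref{eq:density}, with $c>0$ and $\omega:(a,b)\to\rr$ concave.
Then $V_f(\Om)<+\infty$, and weighted minimizers exist for every volume in
$(0,V_f(\Om))$. Up to null sets, they are exactly:
\begin{itemize}
\item[(i)] the intersections with $\Om$ of vertical half-spaces, if $\Om$ is a
half-space or a slab, or if $\omega$ is not affine;
\item[(ii)] all the half-spaces, if $\Om=\rrn$ and $\omega$ is affine.
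\end{itemize}
\end{theorem}

\begin{proof}
The volume of $\Om$ is finite because $\omega$ lies below an affine function.
Dilating $\rrn$ and multiplying $f$ by a constant rescale all volumes by one
factor and all perimeters by another. So we may assume that $c=1/2$ and
$V_f(\Om)=1$. After adding a constant to $\omega$, we can then write
\[
f(z,t)=\varphi(z_1)\cdots\varphi(z_n)\,g(t),
\]
where $g=e^\omega\varphi$ is a probability density on $(a,b)$. In case (ii), $f$
is a translate of $\ga$ and Theorem~\ref{th:gauss} applies. From now on we are
in case (i), so that $\tau'>1$ by Lemma~\ref{lem:line}.

The map $T(z,t):=(z,\tau(t))$ is a $C^1$ diffeomorphism from $\Om$ onto $\rrn$
with Jacobian $\tau'$, and $f=\tau'\,(\ga\circ T)$ by \eqref{eq:tau}. Take
$E\subset\Om$ with $0<V_f(E)<1$, and put $F:=T(E)$. Then $V_\ga(F)=V_f(E)$.
Given a smooth compactly supported field $Y$ on $\rrn$ with $|Y|\leq\ga$,
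consider its Piola transform
\[
X:=\big(\tau'\,(Y_1\circ T),\ldots,\tau'\,(Y_n\circ T),\,Y_{n+1}\circ T\big).
\]
This field is Lipschitz, has compact support in $\Om$, and satisfies
\[
|X|\leq\tau'\,|Y\circ T|\leq f,\qquad\divv X=\tau'\,(\divv Y)\circ T.
\]
Hence $\int_F\divv Y=\int_E\divv X\leq P_f(E,\Om)$. Taking the supremum over $Y$
and applying Theorem~\ref{th:gauss}, we get
\begin{equation}
\label{eq:chain}
P_f(E,\Om)\geq P_\ga(F)\geq I(V_f(E)).
\end{equation}
By \eqref{eq:area} and Fubini's theorem, the set
$\{(z,t)\in\Om\,;\,\escpr{z,e}<r\}$ with $|e|=1$ has volume $\Phi(r)$ and
perimeter $\varphi(r)=I(\Phi(r))$. So vertical half-spaces are minimizers, and
they attain every volume in $(0,1)$.

Conversely, let $E$ be a minimizer. Then both inequalities in \eqref{eq:chain}
are equalities, and $F$ is a half-space by Theorem~\ref{th:gauss}. Suppose that
$F$ is not vertical. Then $\ptl F$ is the graph of an affine function
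$\ell:\rr^n\to\rr$, and $E=T^{-1}(F)$ is one side of the graph of the $C^1$
function $w:=\tau^{-1}\circ\ell$. Since $f(z,w)=\tau'(w)\,\ga(z,\ell)$ and
$\tau'(w)\,\nabla w=\nabla\ell$, formula \eqref{eq:area} gives
\begin{align*}
P_f(E,\Om)&=\int_{\rr^n}f(z,w)\sqrt{1+|\nabla w|^2}\,dz
=\int_{\rr^n}\ga(z,\ell)\sqrt{\tau'(w)^2+|\nabla\ell|^2}\,dz\\
&>\int_{\rr^n}\ga(z,\ell)\sqrt{1+|\nabla\ell|^2}\,dz=P_\ga(F).
\end{align*}
This is a contradiction. So $F$ is vertical, and $E=T^{-1}(F)=F\cap\Om$.
\end{proof}

\begin{remark}[The relaxed perimeter]
\label{re:relaxed}
For non-smooth $f$, the perimeter of $E$ is defined in \cite{rosales} as the
infimum of $\liminf_j\int_{\ptl E_j\cap\Om}f\,da$ over sequences of smooth sets
$E_j$ with $V_f(E_j\triangle E)\to0$. Theorem~\ref{th:main} also holds with this
definition. Indeed, every field $X$ in \eqref{eq:per} satisfies
$\int_{E_j}\divv X\leq\int_{\ptl E_j\cap\Om}f\,da$, so the relaxed perimeter is
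at least $P_f(E,\Om)$. On half-spaces the two perimeters agree, by
\eqref{eq:area} and the choice of a constant sequence. Hence they have the same
minimizers.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bl}
D.~Bakry and M.~Ledoux, \emph{L\'evy-Gromov's isoperimetric inequality for an
infinite-dimensional diffusion generator}, Invent. Math. \textbf{123} (1996),
259--281.

\bibitem{bbj}
M.~Barchiesi, A.~Brancolini, and V.~Julin, \emph{Sharp dimension free
quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab.
\textbf{45} (2017), 668--697.

\bibitem{bi}
F.~Barthe and P.~Ivanisvili, \emph{Bobkov's inequality via optimal control
theory}, arXiv:1712.04590.

\bibitem{bobkov96}
S.~G. Bobkov, \emph{A functional form of the isoperimetric inequality for the
Gaussian measure}, J. Funct. Anal. \textbf{135} (1996), 39--49.

\bibitem{bobkov97}
S.~G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an
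elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab.
\textbf{25} (1997), 206--214.

\bibitem{bobkov17}
S.~G. Bobkov, \emph{On isoperimetric functions of probability measures having
log-concave densities with respect to the standard normal law}, Convexity and
Concentration, IMA Vol. Math. Appl., Springer, 2017.

\bibitem{borell}
C.~Borell, \emph{The Brunn-Minkowski inequality in Gauss space}, Invent. Math.
\textbf{30} (1975), 207--216.

\bibitem{bcm08}
F.~Brock, F.~Chiacchio, and A.~Mercaldo, \emph{A class of degenerate elliptic
equations and a Dido's problem with respect to a measure}, J. Math. Anal. Appl.
\textbf{348} (2008), 356--365.

\bibitem{bcm15}
F.~Brock, F.~Chiacchio, and A.~Mercaldo, \emph{An isoperimetric inequality for
Gauss-like product measures}, arXiv:1504.04961.

\bibitem{caffarelli}
L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and
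the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000),
547--563.

\bibitem{ck}
E.~A. Carlen and C.~Kerce, \emph{On the cases of equality in Bobkov's inequality
and Gaussian rearrangement}, Calc. Var. Partial Differential Equations
\textbf{13} (2001), 1--18.

\bibitem{cfmp}
A.~Cianchi, N.~Fusco, F.~Maggi, and A.~Pratelli, \emph{On the isoperimetric
deficit in Gauss space}, Amer. J. Math. \textbf{133} (2011), 131--186.

\bibitem{eldan}
R.~Eldan, \emph{A two-sided estimate for the Gaussian noise stability deficit},
Invent. Math. \textbf{201} (2015), 561--624.

\bibitem{morgan}
F.~Morgan, \emph{Manifolds with density}, Notices Amer. Math. Soc. \textbf{52}
(2005), 853--858.

\bibitem{rosales}
C.~Rosales, \emph{Isoperimetric and stable sets for log-concave perturbations of
Gaussian measures}, arXiv:1403.4510.

\bibitem{st}
V.~N. Sudakov and B.~S. Tsirel'son, \emph{Extremal properties of half-spaces for
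spherically invariant measures}, Zap. Nau\v cn. Sem. Leningrad. Otdel. Mat.
Inst. Steklov. (LOMI) \textbf{41} (1974), 14--24.

\end{thebibliography}

\end{document}
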